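# A one-page proof of the Karp-type Liouville theorem on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Jost proved that a nonconstant nonnegative subharmonic function $f$ on a weighted graph satisfies $R^{-2}\sum_{B_R}f^q\mu\to\infty$ for every $q>1$. We give a short proof from the definitions. We test subharmonicity against $(\varphi-f^{1-q})_+$ instead of the traditional $\varphi^2f^{q-1}$, and bound the resulting sum term by term. No Caccioppoli inequality, product rule, energy recursion or case distinction in $q$ is needed. The proof also gives a stronger, optimal statement about sums over spheres.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite graph, with loops allowed. It carries symmetric weights $\mu_{xy}$, which are positive if $x\sim y$ and zero otherwise. Put
$$
\mu_x=\sum_y\mu_{xy},\qquad \Delta f(x)=\frac1{\mu_x}\sum_y\mu_{xy}\bigl(f(y)-f(x)\bigr).
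$$
A function $f$ is *subharmonic* if $\Delta f\ge0$. Fix a vertex $p$, let $|x|$ be the graph distance from $p$ to $x$, and let $B_R=\{x:|x|\le R\}$. Write $t_+=\max\{t,0\}$.

**Theorem 1.** *Let $f\ge0$ be subharmonic and nonconstant, let $1<q<\infty$, and put $M_n=\sum_{|x|=n}f(x)^q\mu_x$. Then there is an $r$ such that $M_n>0$ for all $n>r$ and*
$$
\sum_{n>r}\frac1{M_n}<\infty. \tag{1}
$$
*Consequently,*
$$
\lim_{R\to\infty}\frac1{R^2}\sum_{x\in B_R}f(x)^q\mu_x=\infty. \tag{2}
$$

Statement (2) is the main theorem of Hua and Jost [1, Theorem 1.1], with the same hypotheses.

### Previous results

Yau [10] proved the $L^q$ Liouville theorem on complete manifolds, and Karp [4] made it quantitative. Rigoli, Salvatori and Vignati [8] proved (2) for graphs of bounded degree and $q\ge2$. Hua and Jost removed both restrictions, with separate arguments for $q\le2$ and $q\ge2$.

Hua and Keller [2, Theorem 1.1] then proved the stronger conclusion
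$$
\int^\infty\frac{R\,dR}{\|f1_{B_R}\|_q^q}<\infty, \tag{3}
$$
for general graph Laplacians with a compatible intrinsic metric. The 2026 survey [5] takes its statement of Karp's theorem from [2], and [3] extends the method to Dirichlet forms.

The proof in [2] is the simplest earlier proof of (2) that I know. Like the proof in [1], it tests against $\varphi^2f^{q-1}$, where $\varphi$ is a cutoff function. It then takes four steps.

1. It expands the gradient of the test function by two discrete product rules.
2. It bounds differences of $f^{q-1}$ by a mean value inequality, proved separately for $q\le2$ and $q\ge2$. This yields a Caccioppoli-type estimate.
3. It applies Cauchy–Schwarz on dyadic annuli to obtain a nonlinear recursion $Q_{j+1}^2\le C_j(Q_{j+1}-Q_j)$ for weighted energies of $f$.
4. It telescopes this recursion to show that the energies vanish if the integral in (3) diverges.

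### What is new

The main contribution is the proof in Section 2. It replaces these steps by a single inequality on a single edge, namely (5) below, followed by a choice of the cutoff. It uses no earlier result on graphs.

The proof also yields (1), which is stronger than (3) in this setting. Section 3 shows that the argument proves the Hua–Keller theorem in its full generality, and that $t^q$ can be replaced by any nondecreasing function $\Phi$, positive for $t>0$, with $\int^\infty dt/\Phi(t)<\infty$. I have not found (1) or this extension in the literature on graphs. Section 4 shows that both are sharp. Sections 3 and 4 are not needed for Theorem 1.

Several ingredients are classical. Testing against the positive part of a difference is the usual way to prove a comparison principle. The form of (1), and the optimal choice of cutoff, come from Nash-Williams' recurrence criterion [7]. On manifolds, criteria involving integrals over spheres appear in Rigoli–Setti [9], and the integral condition on $\Phi$ goes back to Nadirashvili [6].

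The test function is suggested by the smooth identity $\operatorname{div}(f^q\nabla f^{1-q})=-(q-1)\Delta f$. It says that $f^{1-q}$ is superharmonic for the weight $f^q$, so it is natural to compare $f^{1-q}$ with a cutoff.

## 2. Proof of Theorem 1

Choose neighbours $u,v$ with $f(u)<f(v)$. After multiplying $f$ by a positive constant, we may assume that $f(u)<1<f(v)$. Put
$$
r=|v|,\qquad \delta=\mu_{uv}\bigl(f(v)-f(u)\bigr)\bigl(1-f(v)^{1-q}\bigr)>0 .
$$

**The test function.** Let $N>r$, let $a_{r+1},\dots,a_N\ge0$ have sum $1$, and set all other $a_n$ equal to $0$. Define
$$
\varphi(x)=\sum_{n>|x|}a_n,\qquad \psi=\bigl(\varphi-f^{1-q}\bigr)_+,
$$
with $\psi=0$ where $f=0$. The function $\psi$ is nonnegative and finitely supported. Grouping the two orientations of each edge gives
$$
0\le\sum_x\psi(x)\Delta f(x)\,\mu_x
=\sum_{(x,y):\,f(x)<f(y)}\mu_{xy}\bigl(f(y)-f(x)\bigr)\bigl(\psi(x)-\psi(y)\bigr). \tag{4}
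$$
Since $\psi(u)=0$ and $\psi(v)=1-f(v)^{1-q}$, the term $(u,v)$ equals $-\delta$. So the positive terms on the right add up to at least $\delta$.

**One edge.** Consider a positive term. Then $x\sim y$ and $\psi(x)>\psi(y)\ge0$. Hence $f(x)>0$ and $\varphi(x)=\psi(x)+f(x)^{1-q}$, while $\varphi(y)\le\psi(y)+f(y)^{1-q}$. Using $|x|\ge|y|-1$, and the mean value theorem for $t^{1-q}$, we get
$$
a_{|y|}\ \ge\ \varphi(x)-\varphi(y)\ \ge\ \bigl(\psi(x)-\psi(y)\bigr)+(q-1)\frac{f(y)-f(x)}{f(y)^q}. \tag{5}
$$
Both summands on the right are positive, so their product is at most $a_{|y|}^2$. Thus our term is at most $\mu_{xy}f(y)^qa_{|y|}^2/(q-1)$. Summing over $x$ and $y$ gives
$$
(q-1)\,\delta\ \le\ \sum_{n=r+1}^N a_n^2M_n. \tag{6}
$$

**Choice of the $a_n$.** Taking a single $a_n$ equal to $1$ shows that $M_n>0$ for all $n>r$. Now take $a_n=1/(SM_n)$ for $r<n\le N$, where $S=\sum_{n=r+1}^N1/M_n$. Then (6) reads $(q-1)\delta\le1/S$. Since $N$ is arbitrary, (1) follows.

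Finally, for $R\ge2r+1$, the arithmetic–harmonic mean inequality gives
$$
\sum_{x\in B_R}f(x)^q\mu_x\ \ge\sum_{R/2<n\le R}M_n\ \ge\ \lfloor R/2\rfloor^2\Big/\sum_{n>R/2}\frac1{M_n}.
$$
The denominator tends to $0$ by (1). This proves (2). ∎

## 3. General Laplacians and general growth functions

The argument does not depend on the combinatorial metric or on the power function. Call $\Phi:[0,\infty)\to[0,\infty)$ *admissible* if it is nondecreasing, positive on $(0,\infty)$, and
$$
\int_1^\infty\frac{dt}{\Phi(t)}<\infty .
$$
Examples are $t^q$ with $q>1$, and $t\log^{1+\varepsilon}(1+t)$ with $\varepsilon>0$.

The *Hua–Keller setting* is as follows. The graph is countable and connected, with $\mu_x<\infty$ for all $x$, but it need not be locally finite. Subharmonicity includes the requirement that $\sum_y\mu_{xy}|f(y)|<\infty$ for all $x$. We are given $m:V\to(0,\infty)$ and a pseudometric $\rho$ with
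$$
\sum_y\mu_{xy}\rho(x,y)^2\le m(x)\quad\text{for all }x,\qquad s:=\sup_{x\sim y}\rho(x,y)<\infty,
$$
such that $\mu_x/m(x)$ is bounded on each $\rho$-ball. In this setting $|x|$ means $\rho(p,x)$, and $B_R$ is defined accordingly.

**Theorem 2.** *Let $\Phi$ be admissible, and let $f\ge0$ be subharmonic and nonconstant.*

*(a) In the setting of Theorem 1, both (1) and (2) hold with $\Phi(f)$ in place of $f^q$.*

*(b) In the Hua–Keller setting, put $W(R)=\sum_{x\in B_R}\Phi(f(x))\,m(x)$. Then $\int_{R_1}^\infty R\,dR/W(R)<\infty$ for some $R_1>0$.*

For $\Phi(t)=t^q$, part (b) is [2, Theorem 1.1].

*Proof.* In (b) we may assume that $W(R)<\infty$ for all $R$, since otherwise the integrand vanishes for large $R$.

Choose neighbours $u,v$ and a number $\tau$ with $f(u)<\tau<f(v)$. Multiply $\Phi$ by a constant so that $H(t)=\int_t^\infty dz/\Phi(z)$ satisfies $H(\tau)=1$. The value $H(0)=\infty$ is allowed. Put
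$$
\delta=\mu_{uv}\bigl(f(v)-f(u)\bigr)\bigl(1-H(f(v))\bigr)>0.
$$
Let $\varphi:V\to[0,1]$ vanish outside some ball $B_R$ and satisfy $\varphi(v)=1$. Set $\psi=(\varphi-H(f))_+$.

We first check that (4) still holds. In (a) the sums are finite. In (b) we need absolute convergence. For $t\ge\tau$ we have $(t-\tau)/\Phi(t)\le H(\tau)=1$, so $t\le C\Phi(t)$ with $C=1+\tau/\Phi(\tau)$. If $\psi(x)>0$, then $x\in B_R$ and $f(x)>\tau$, and so
$$
|f(y)-f(x)|\le\max\{f(x),f(y)\}\le C\bigl(\Phi(f(x))+\Phi(f(y))\bigr).
$$
Since $\psi\le1$ and $\mu_x/m(x)$ is bounded on $B_{R+s}$, it follows that
$$
\sum_{x,y}\mu_{xy}\psi(x)|f(y)-f(x)|\le2C\sum_{x\in B_{R+s}}\Phi(f(x))\,\mu_x<\infty .
$$

The term $(u,v)$ in (4) again equals $-\delta$. For a positive term, the argument for (5) gives
$$
\varphi(x)-\varphi(y)\ \ge\ \psi(x)-\psi(y)+\int_{f(x)}^{f(y)}\frac{dt}{\Phi(t)}\ \ge\ \bigl(\psi(x)-\psi(y)\bigr)+\frac{f(y)-f(x)}{\Phi(f(y))}.
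$$
Multiplying the two positive summands and summing over edges, we obtain
$$
\delta\le\sum_{x,y}\mu_{xy}\,\Phi(f(y))\,\bigl(\varphi(x)-\varphi(y)\bigr)_+^2. \tag{7}
$$

(a) With the cutoff $\varphi$ of Section 2, (7) gives $\delta\le\sum_n a_n^2M_n$, where now $M_n=\sum_{|x|=n}\Phi(f(x))\mu_x$. The last step of Section 2 applies unchanged.

(b) Choose $R_0>\max\{2s,|v|\}$, and put
$$
R_j=2^jR_0,\qquad \varphi_j(x)=\min\bigl\{1,(3-2|x|/R_j)_+\bigr\}.
$$
Let $\varphi=\sum_{j=0}^Na_j\varphi_j$, where the $a_j\ge0$ have sum $1$.

Suppose that $x\sim y$ and $\varphi_j(x)>\varphi_j(y)$. Then $|y|>R_j$ and $|x|<3R_j/2$, so $R_j<|y|<R_{j+1}$. Thus $j$ is determined by $y$, and for this $j$ we have $\varphi(x)-\varphi(y)\le2a_j\rho(x,y)/R_j$. Now (7) gives
$$
\delta\le\sum_{j=0}^Na_j^2\,\frac{4W(R_{j+1})}{R_j^2}.
$$
Here $W(R_{j+1})>0$, because $v\in B_{R_0}$. Taking $a_j$ proportional to $R_j^2/W(R_{j+1})$ and letting $N\to\infty$ yields $\sum_{j\ge0}R_j^2/W(R_{j+1})\le4/\delta$. Since $W$ is nondecreasing,
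$$
\int_{R_1}^\infty\frac{R\,dR}{W(R)}\le\sum_{j\ge0}\frac{6R_j^2}{W(R_{j+1})}\le\frac{24}{\delta}.\qquad∎
$$

## 4. Sharpness

**Condition (1) is stronger than (3).** For integers $R\ge r+1$, the arithmetic–harmonic mean inequality gives
$$
\frac{R^2}{\sum_{n\le2R}M_n}\le\sum_{R<n\le2R}\frac1{M_n}.
$$
Summing over powers of two shows that (1) implies (3). Conversely, suppose that $M_n=n$ for even $n$ and $M_n=n^2$ for odd $n$. The sums over balls are then of order $R^3$. So (3) permits this sequence, while (1) excludes it.

**Condition (1) is optimal.** Let $w_0,w_1,\dots$ be any positive numbers with $\sum1/w_n<\infty$. On the half-line $\{0,1,2,\dots\}$, with $p=0$, put
$$
\mu_{n,n+1}=\min\{w_n,w_{n+1}\},\qquad f(n)=\varepsilon\sum_{k=0}^{n-1}\frac1{\mu_{k,k+1}}.
$$
Then $f$ is nonnegative, bounded and nonconstant, with $\Delta f(0)>0$ and $\Delta f(n)=0$ for $n\ge1$. Since $\mu_n\le2w_n$, a small enough $\varepsilon>0$ gives $M_n\le w_n$ for all $n$.

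**The integral condition on $\Phi$ is necessary for (1).** We use a one-sided version of an example in [1, Section 4]. On the half-line take $\mu_{n,n+1}=2^{-n}$ and $f(n)=2^n$. Then $f$ is subharmonic, and $M_n=3\cdot2^{-n}\Phi(2^n)$ for $n\ge1$. For any nondecreasing $\Phi$ that is positive on $(0,\infty)$,
$$
\sum_{n\ge1}\frac1{M_n}=\frac13\sum_{n\ge1}\frac{2^n}{\Phi(2^n)}\ge\frac13\int_2^\infty\frac{dt}{\Phi(t)}.
$$
So (1) fails whenever this integral diverges. For $\Phi(t)=t\log(1+t)$ we have $M_n=O(n)$, so (2) fails as well.
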